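\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\lie}[1]{\mathfrak{#1}}
\newcommand{\bbz}{\mathbb{Z}}
\newcommand{\bbc}{\mathbb{C}}
\newcommand{\bu}{\mathbf{U}}
\newcommand{\bb}{\mathbf{B}}
\newcommand{\bk}{\mathbf{K}}
\newcommand{\bt}{\mathbf{t}}
\newcommand{\f}{\mathcal{F}}
\newcommand{\m}{\mathcal{M}}
\newcommand{\B}{\mathcal{B}}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\ev}{ev}

\title{Integral Bases for Map Algebras via the Coproduct}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\lie g$ be a finite-dimensional complex simple Lie algebra and $A$ a commutative unital $\bbc$-algebra with a basis closed under multiplication. We give a short, self-contained proof of Chamberlin's integral basis theorem for $\bu(\lie g\otimes A)$. The straightening calculus is replaced by an induction on the coproduct and one identity between $2\times2$ matrices. The proof applies to any basis of $A$ whose $\bbz$-span is a unital subring.
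\end{abstract}

\maketitle

\section{Introduction}

\noindent An \emph{integral form} of a complex algebra is a subring from which the algebra is recovered by extending scalars to $\bbc$. A $\bbz$-basis of such a subring is called an \emph{integral basis}.

For a finite-dimensional simple Lie algebra $\lie g$, the divided powers of Chevalley's root vectors generate an integral form of $\bu(\lie g)$, and Kostant gave a basis of it in 1966, \cite{K}. Garland treated loop algebras and untwisted affine algebras in 1978, \cite{G}. Mitzman covered the twisted types and shortened the commutation formulas by writing them as identities between exponential series, \cite{M}. Damiani and Paolini simplified that method further for the affine algebras of rank one, \cite{DP}.

In 2011, Chamberlin found an integral basis for the enveloping algebra of a map algebra $\lie g\otimes A$, \cite{C}, and Bagci and Chamberlin extended it to superalgebras, \cite{BC}. These proofs proceed by straightening. In \cite{C} this requires formulas for two root vectors in types $A_2$, $B_2$ and $G_2$, formulas for moving Cartan elements past root vectors, an integrality argument for products of Cartan elements, and a long recursive computation in $\bu(\lie{sl}_2\otimes A)$.

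Our proof of Chamberlin's theorem does without these. Expand a product of generators in the proposed basis. Its coproduct involves shorter products, and it displays every coefficient of the expansion except the linear ones. By induction those coefficients are integers. The linear remainder is an element of $\lie g\otimes A$ which lies in the integral form, and such elements are easy to determine. The only commutation identity we use is the Gauss decomposition of a $2\times 2$ matrix. We assume neither Kostant's nor Garland's theorem, and the cases $A=\bbc$ and $A=\bbc[t,t^{-1}]$ are proved along with the rest.

Studying integral forms through the coproduct is an old idea, going back to Kostant \cite{K}; see also Sweedler's sequences of divided powers, \cite{S}. The closest work in this direction is that of Borcherds, \cite[Theorem 2.15]{B}. He shows that a torsion-free bialgebra over $\bbz$, generated by coefficients of group-like series and with a free module of primitive elements, has some basis satisfying \eqref{cop} below. His proof uses the structure of Hopf algebras in characteristic $p$. We do not need this result, because here a candidate basis is given in advance. The generating series, and the use of an identity like Lemma \ref{gauss}, follow \cite{M,DP}. The evaluation map in Section \ref{last} is that of Jakeli\'c and Moura for loop algebras, \cite{JM}, and the lattice argument there is a standard one from Kac--Moody theory, cf.\ \cite{T}. Our contribution is the induction of Section \ref{main} and the resulting reduction of the theorem to these elementary ingredients.

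\section{Preliminaries}

Let $\lie g=\lie n^-\oplus\lie h\oplus\lie n^+$ be a finite-dimensional complex simple Lie algebra with root system $R$, positive roots $R^+=\{\beta_1,\dots,\beta_m\}$ and simple roots $\alpha_i$, $i\in I=\{1,\dots,n\}$. Choose a Chevalley basis $\{x_\alpha,h_i:\alpha\in R,\ i\in I\}$. Write $h_\alpha=[x_\alpha,x_{-\alpha}]$ and $x_i^\pm=x_{\pm\alpha_i}$, so that $h_i=h_{\alpha_i}$. Let $\lie g_\bbz$ be the $\bbz$-span of the Chevalley basis and $\lie h_\bbz$ that of the $h_i$. Divided powers are denoted by $u^{(r)}=u^r/r!$.

Besides the Poincar\'e--Birkhoff--Witt (PBW) theorem, we use the following textbook facts.
\begin{enumerate}
\item[(F1)] Every dominant integral weight is the highest weight of a finite-dimensional irreducible $\lie g$-module. The weights of this module are integral and the $x_\alpha$ act on it nilpotently, \cite[\S\S20--21]{H}.
\item[(F2)] The Weyl group $W$ is generated by the simple reflections $s_i$, and every root is $W$-conjugate to a simple root, \cite[\S10.3]{H}. The group $W$ preserves $\lie h_\bbz$ and permutes the $h_\alpha$ as it permutes the roots.
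\item[(F3)] The automorphism $\theta_i=\exp(\ad x_i^+)\exp(-\ad x_i^-)\exp(\ad x_i^+)$ of $\lie g$ sends $x_\alpha$ to $\pm x_{s_i\alpha}$, \cite[\S6.4]{Ca}.
\end{enumerate}

\subsection{Map Algebras}

Throughout, $A$ is a commutative associative unital $\bbc$-algebra with a basis $\bb$, and $A_\bbz$ is the $\bbz$-span of $\bb$. The \emph{map algebra} $\lie g\otimes A$ has bracket $[z\otimes a,z'\otimes a']=[z,z']\otimes aa'$. We abbreviate its enveloping algebra to $\bu$. The \emph{coproduct} is the algebra homomorphism $\Delta:\bu\to\bu\otimes\bu$ with $\Delta(\xi)=\xi\otimes1+1\otimes\xi$ for $\xi\in\lie g\otimes A$. For $u\in\bu$ put
$$\delta(u)=\Delta(u)-u\otimes1-1\otimes u.$$

We shall need $1\in A_\bbz$. This is automatic for a multiplicative basis, even one which does not contain $1$.

\begin{lem}\label{unit}
If $\bb$ is closed under multiplication, then $A_\bbz$ is a subring of $A$ containing $1$.
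\end{lem}

\begin{proof}
Write $1=\sum_{b\in F}c_bb$ with $F\subset\bb$ finite. For $f\in F$ we have $f=\sum_{b\in F}c_b\,bf$ with each $bf\in\bb$, so $bf=f$ for some $b\in F$. Hence $\prod_{b\in F}(1-b)$ annihilates every $f\in F$. It therefore annihilates $1$, so it is zero. Expanding the product gives $1\in A_\bbz$.
\end{proof}

\subsection{Multisets}

For a set $S$, let $\f(S)$ be the set of finitely supported functions $\chi:S\to\bbz_{\geq0}$, added and ordered pointwise, and let $|\chi|=\sum_s\chi(s)$. For $\chi\in\f(\bb)$ and $\alpha\in R$ put
$$\pi(\chi)=\prod_{b\in\bb}b^{\chi(b)},\qquad
\m(\chi)=\frac{|\chi|!}{\prod_{b\in\bb}\chi(b)!},\qquad
x_\alpha(\chi)=\prod_{b\in\bb}(x_\alpha\otimes b)^{(\chi(b))}.$$

\section{The Integral Form and Its Basis}

\subsection{Definition of $p_i(\chi)$}

For $i\in I$ and $\chi\in\f(\bb)$, the elements $p_i(\chi)$ are determined by $p_i(0)=1$ and
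\begin{equation}\label{rec}
|\chi|\,p_i(\chi)=-\sum_{0\neq\psi\leq\chi}\m(\psi)\,\big(h_i\otimes\pi(\psi)\big)\,p_i(\chi-\psi).
\end{equation}
These are the elements of \cite[\S3.1]{C}. The recursion given there has two arguments, and it becomes \eqref{rec} when the second is the multiset consisting of $|\chi|$ copies of $1$, which is how $p_i(\chi)$ is defined.

\subsection{The Basis Theorem}

Let $\bu_\bbz$ be the subring of $\bu$ generated by the elements $(x_\alpha\otimes b)^{(r)}$ with $\alpha\in R$, $b\in\bb$ and $r\geq0$. Let $\B$ consist of the products
\begin{equation}\label{basis}
x_{-\beta_1}(\psi_1)\cdots x_{-\beta_m}(\psi_m)\;p_1(\chi_1)\cdots p_n(\chi_n)\;x_{\beta_1}(\psi_1')\cdots x_{\beta_m}(\psi_m'),
\end{equation}
where all $\psi_k,\chi_i,\psi_k'$ lie in $\f(\bb)$. We write $\bbz\B$ for the $\bbz$-span of $\B$.

\begin{thm}\label{thm}
Suppose that $\bb$ is closed under multiplication or, more generally, that $A_\bbz$ is a subring of $A$ containing $1$. Then $\B$ is a $\bbz$-basis for $\bu_\bbz$.
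\end{thm}

Under the first hypothesis this is \cite[Theorem 3.2]{C}. The second, which we assume from now on, also admits the monomial basis of $\bbc[t]/(t^N)$, for example.

Let $\B_-$, $\B_0$ and $\B_+$ consist of the first, middle and last blocks of the products \eqref{basis}. Let $\bu_\bbz^-$, $\bu_\bbz^0$ and $\bu_\bbz^+$ be the subrings they generate.

\begin{cor}\label{cor}
$\bu_\bbz$ is an integral form of $\bu$. The sets $\B_\pm$ and $\B_0$ are $\bbz$-bases for $\bu_\bbz^\pm$ and $\bu_\bbz^0$, and multiplication gives an isomorphism of $\bbz$-modules $\bu_\bbz^-\otimes\bu_\bbz^0\otimes\bu_\bbz^+\cong\bu_\bbz$.
\end{cor}

In Section \ref{coprod} we show that $\B$ is a $\bbc$-basis for $\bu$ and compute its coproduct. In Section \ref{incl} we show that $\B\subset\bu_\bbz$. Section \ref{main} proves the theorem and the corollary from a lemma on $\bu_\bbz\cap(\lie g\otimes A)$, which is proved in Section \ref{last}.

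\section{The Coproduct of $\B$}\label{coprod}

\subsection{Generating Series}

We use power series in a finite set $\bt$ of commuting variables, with monomials $t^\chi$, and we apply linear maps to them coefficientwise. For $u\in A[[\bt]]$ with zero constant term, define elements of $\bu[[\bt]]$ by
$$X_\alpha(u)=\exp(x_\alpha\otimes u),\qquad H_i(1+u)=\exp\big(h_i\otimes\log(1+u)\big).$$
Call $g=\sum g_\chi t^\chi\in\bu[[\bt]]$ \emph{group-like} if $g_0=1$ and $\Delta(g)=(g\otimes1)(1\otimes g)$, that is,
\begin{equation}\label{gl}
\Delta(g_\chi)=\sum_{\psi\leq\chi}g_\psi\otimes g_{\chi-\psi}.
\end{equation}
The series $X_\alpha(u)$ and $H_i(1+u)$ are group-like, being exponentials of series with coefficients in $\lie g\otimes A$. Products of group-like series are group-like.

Given a finite set $F\subset\bb$, take variables $t_b$, $b\in F$, and put $\tau=\sum_{b\in F}t_bb$. Then
\begin{equation}\label{gen}
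X_\alpha(\tau)=\sum_{\chi\in\f(F)}x_\alpha(\chi)\,t^\chi,\qquad
H_i(1-\tau)=\sum_{\chi\in\f(F)}p_i(\chi)\,t^\chi.
\end{equation}
The first formula holds because the $x_\alpha\otimes b$ commute. For the second, the operator $\sum_bt_b\,\partial/\partial t_b$ sends $H_i(1-\tau)=\exp(-\sum_{k\geq1}h_i\otimes\tau^k/k)$ to $-(\sum_{k\geq1}h_i\otimes\tau^k)H_i(1-\tau)$. Since $\tau^k=\sum_{|\psi|=k}\m(\psi)\pi(\psi)t^\psi$, the coefficients of $H_i(1-\tau)$ satisfy \eqref{rec}.

\subsection{$\B$ is a $\bbc$-Basis for $\bu$}

A product \eqref{basis} is specified by one multiset on $\bb$ for each element of $R\sqcup I$, that is, by a single $\nu\in\f((R\sqcup I)\times\bb)$. Denote the product by $e_\nu$. Thus $e_0=1$, and the $e_\nu$ with $|\nu|=1$ are the elements $x_\alpha\otimes b$ and $-h_i\otimes b$, which form a basis for $\lie g\otimes A$.

\begin{prop}\label{struct}
The $e_\nu$ form a $\bbc$-basis for $\bu$, and
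\begin{equation}\label{cop}
\Delta(e_\nu)=\sum_{\mu+\mu'=\nu}e_\mu\otimes e_{\mu'}.
\end{equation}
\end{prop}

\begin{proof}
Expanding the exponential in \eqref{gen} shows that $p_i(\chi)=\prod_b(-h_i\otimes b)^{(\chi(b))}$ plus terms of degree less than $|\chi|$. So, up to nonzero scalars, the leading terms of the $e_\nu$ are exactly the PBW monomials, and the $e_\nu$ form a basis. By \eqref{gen}, each of the families $x_\alpha(\chi)$ and $p_i(\chi)$ satisfies \eqref{gl}. Multiplying these formulas gives \eqref{cop}.
\end{proof}

\begin{cor}\label{key}
Let $u\in\bu$.

$(a)$ If $\delta(u)=0$, then $u\in\lie g\otimes A$.

$(b)$ If $\delta(u)$ is in the $\bbz$-span of the $e_\mu\otimes e_{\mu'}$, then $u\in\bbz\B+\lie g\otimes A$.
\end{cor}

\begin{proof}
Write $u=\sum c_\nu e_\nu$ with $c_\nu\in\bbc$. By \eqref{cop},
$$\delta(u)=-c_0\,e_0\otimes e_0+\sum_{\mu,\mu'\neq0}c_{\mu+\mu'}\,e_\mu\otimes e_{\mu'}.$$
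Every $\nu$ with $|\nu|\geq2$ is a sum of two nonzero multisets. Hence the $c_\nu$ with $|\nu|\neq1$ are zero in case $(a)$ and are integers in case $(b)$.
\end{proof}

\section{$\B$ is Contained in $\bu_\bbz$}\label{incl}

\begin{lem}\label{gauss}
Let $u,v\in A[[\bt]]$ have zero constant term and put $w=1+uv$. Then for all $i\in I$,
$$X_{\alpha_i}(u)\,X_{-\alpha_i}(v)=X_{-\alpha_i}(v/w)\,H_i(w)\,X_{\alpha_i}(u/w).$$
\end{lem}

\begin{proof}
Since $x_i^-,h_i,x_i^+$ span a copy of $\lie{sl}_2$, we may take $\lie g=\lie{sl}_2$. The inclusion of $\lie{sl}_2\otimes A$ in the matrix algebra $M_2(A)$ extends to an algebra homomorphism $\rho:\bu\to M_2(A)$. The two sides $g$ and $g'$ of the identity are group-like, and $\rho(g)=\rho(g')$ because
$$\begin{pmatrix}1&u\\0&1\end{pmatrix}\begin{pmatrix}1&0\\v&1\end{pmatrix}
=\begin{pmatrix}w&u\\v&1\end{pmatrix}
=\begin{pmatrix}1&0\\v/w&1\end{pmatrix}\begin{pmatrix}w&0\\0&1/w\end{pmatrix}\begin{pmatrix}1&u/w\\0&1\end{pmatrix}.$$
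We show that $g_\chi=g'_\chi$ by induction on $|\chi|$, starting from $g_0=g_0'=1$. By \eqref{gl} and the induction hypothesis, $\delta(g_\chi-g_\chi')=0$. So $g_\chi-g'_\chi\in\lie{sl}_2\otimes A$ by Corollary \ref{key}$(a)$, and $\rho$ is injective on this space.
\end{proof}

\begin{cor}\label{inuz}
$\B\subset\bu_\bbz$.
\end{cor}

\begin{proof}
It is enough to show that $p_i(\chi)\in\bu_\bbz$. If $u\in A_\bbz[[\bt]]$ has zero constant term, then $X_\alpha(u)$ has coefficients in $\bu_\bbz$. Indeed, it is a product of commuting factors $X_\alpha(k\,t^\psi b)=\sum_rk^rt^{r\psi}(x_\alpha\otimes b)^{(r)}$ with $k\in\bbz$, $b\in\bb$ and $\psi\neq0$, and only finitely many of these affect a given coefficient.

Choose $F$ containing the support of $\chi$, let $\tau$ be as in \eqref{gen}, and let $s$ be one more variable. With $w=1-s\tau$, Lemma \ref{gauss} gives
$$H_i(1-s\tau)=X_{-\alpha_i}(-\tau/w)\,X_{\alpha_i}(-s)\,X_{-\alpha_i}(\tau)\,X_{\alpha_i}(s/w).$$
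The four arguments on the right have coefficients in $A_\bbz$, since this is a ring containing $1$. So the left side has coefficients in $\bu_\bbz$, and its coefficient of $s^{|\chi|}t^\chi$ is $p_i(\chi)$.
\end{proof}

\section{$\B$ is a $\bbz$-Basis for $\bu_\bbz$}\label{main}

The remaining ingredient is the following lemma, whose proof occupies Section \ref{last}.

\begin{lem}\label{prim}
Every element of $\bu_\bbz\cap(\lie g\otimes A)$ is an integer combination of the $x_\alpha\otimes b$ and $h_i\otimes b$, with $b\in\bb$. In particular it lies in $\bbz\B$.
\end{lem}

\begin{proof}[Proof of Theorem \ref{thm}]
By Proposition \ref{struct} and Corollary \ref{inuz}, $\B$ is a linearly independent subset of $\bu_\bbz$. It remains to show that $\bbz\B$ contains every monomial
$$u=(x_{\gamma_1}\otimes b_1)^{(r_1)}\cdots(x_{\gamma_k}\otimes b_k)^{(r_k)},\qquad\gamma_j\in R,\ b_j\in\bb.$$
We use induction on the length $N=r_1+\dots+r_k$. If $N=0$, then $u=1$.

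Let $N>0$. For $\xi\in\lie g\otimes A$ we have $\Delta(\xi^{(r)})=\sum_{l=0}^r\xi^{(l)}\otimes\xi^{(r-l)}$. Hence $\delta(u)$ is a sum of terms $u'\otimes u''$ in which $u'$ and $u''$ are monomials of length less than $N$. These lie in $\bbz\B$ by induction. Corollary \ref{key}$(b)$ now gives $u=y+\xi$ with $y\in\bbz\B$ and $\xi\in\lie g\otimes A$. Both $u$ and $y$ lie in $\bu_\bbz$, so $\xi$ does too. By Lemma \ref{prim}, $\xi\in\bbz\B$, and therefore $u\in\bbz\B$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor}]
The $\bbz$-basis $\B$ of $\bu_\bbz$ is a $\bbc$-basis for $\bu$, so $\bu_\bbz$ is an integral form. As in Proposition \ref{struct}, the subset $\B_\pm$ is a $\bbc$-basis for $\bu(\lie n^\pm\otimes A)$. Hence
$$\bbz\B_\pm\subset\bu_\bbz^\pm\subset\bu_\bbz\cap\bu(\lie n^\pm\otimes A)=\bbz\B_\pm.$$
The same argument applies to $\B_0$ and $\lie h\otimes A$. The last claim follows from \eqref{basis}.
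\end{proof}

\section{Proof of Lemma \ref{prim}}\label{last}

Let $\bk$ be the subring of $\bu(\lie g)$ generated by the $x_\alpha^{(r)}$, $\alpha\in R$, $r\geq0$.

\subsection{Reduction to $A=\bbc$}

Since $A$ is commutative, the inclusion $\lie g\otimes A\subset\bu(\lie g)\otimes A$ extends to an algebra homomorphism $\ev:\bu\to\bu(\lie g)\otimes A$. It sends $(x_\alpha\otimes b)^{(r)}$ to $x_\alpha^{(r)}\otimes b^r$, so it maps $\bu_\bbz$ into the subring $\bigoplus_{b\in\bb}\bk\otimes b$. If $\sum_bz_b\otimes b\in\bu_\bbz$ with all $z_b\in\lie g$, it follows that each $z_b$ lies in $\bk$. So it suffices to prove that
\begin{equation}\label{finite}
\bk\cap\lie g\subset\lie g_\bbz.
\end{equation}
This is immediate from Kostant's theorem. We prove it directly, so as not to assume any case of Theorem \ref{thm}.

\subsection{A $\bk$-Stable Lattice}

Let $V$ be a finite-dimensional irreducible $\lie g$-module with highest weight $\lambda$ and highest weight vector $v_\lambda$. Let $V_\bbz$ be the $\bbz$-span of the weight vectors
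$$(x_{i_1}^-)^{(r_1)}\cdots(x_{i_k}^-)^{(r_k)}v_\lambda,\qquad k\geq0,\ i_j\in I,\ r_j\geq0.$$
Comparing weights shows that $V_\bbz\cap\bbc v_\lambda=\bbz v_\lambda$.

\begin{prop}\label{lattice}
$\bk V_\bbz\subset V_\bbz$.
\end{prop}

\begin{proof}
The $(x_i^-)^{(r)}$ clearly preserve $V_\bbz$. Let $y\in V$ have weight $\mu$. Lemma \ref{gauss}, with $A=\bbc$ and with $u,v$ two variables, gives
$$\exp(ux_i^+)\exp(vx_i^-)\,y=\sum_{l,l'\geq0}u^lv^{l'}(1+uv)^{\mu(h_i)+l-l'}\,(x_i^-)^{(l')}(x_i^+)^{(l)}y.$$
The exponents are integers. Also $x_i^+$ commutes with $x_j^-$ for $j\neq i$. So for all $i$ and $j$, the vector $(x_i^+)^{(r)}(x_j^-)^{(r')}y$ is an integer combination of the vectors $(x_j^-)^{(l')}(x_i^+)^{(l)}y$. Since $x_i^+v_\lambda=0$, induction on the number $k$ of factors shows that all $(x_i^+)^{(r)}$ preserve $V_\bbz$.

Consequently the operator $\sigma_i=\exp(x_i^+)\exp(-x_i^-)\exp(x_i^+)$ on $V$ and its inverse preserve $V_\bbz$. On $V$ we have $\sigma_ix_\alpha\sigma_i^{-1}=\theta_i(x_\alpha)=\pm x_{s_i\alpha}$ by (F3). Thus the set of roots $\alpha$ for which all $x_\alpha^{(r)}$ preserve $V_\bbz$ is $W$-stable. It contains the simple roots, so it is all of $R$ by (F2).
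\end{proof}

\subsection{Proof of \eqref{finite}}

First let $h\in\bk\cap\lie h$. By Proposition \ref{lattice}, $\lambda(h)v_\lambda=hv_\lambda$ lies in $V_\bbz$, so $\lambda(h)\in\bbz$. Letting $\lambda$ run through the fundamental weights, as (F1) allows, we obtain $h\in\lie h_\bbz$.

Now let $z=h+\sum_\alpha c_\alpha x_\alpha\in\bk\cap\lie g$, with $h\in\lie h$. The generators of $\bk$ are homogeneous for the root lattice grading of $\bu(\lie g)$, so $h$ and each $c_\alpha x_\alpha$ lie in $\bk$. Then $c_\alpha h_\alpha=[c_\alpha x_\alpha,x_{-\alpha}]$ lies in $\bk$ as well. By the previous paragraph, $h\in\lie h_\bbz$ and $c_\alpha h_\alpha\in\lie h_\bbz$. Applying an element of $W$ which takes $\alpha$ to a simple root $\alpha_i$ gives $c_\alpha h_i\in\lie h_\bbz$, so $c_\alpha\in\bbz$. Hence $z\in\lie g_\bbz$. This proves Lemma \ref{prim}, and with it Theorem \ref{thm}. \qed

\end{document}
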